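\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Brauer groups of genus zero fields]
{A short proof of the Sonn--Swallow theorem on Brauer groups of
genus zero fields, without Leopoldt's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be the function field of a conic over a number field $k$.
Sonn and Swallow proved that $\Br(E)\cong\Br(k(t))$ if $k$ is totally
real, the conic is split by the first layer of the cyclotomic
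$\Z_2$-extension of $k$, and that layer satisfies Leopoldt's
conjecture at $2$. We give a short proof which needs only that the
conic have a point at each real place of $k$. The method also applies
to every conic over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field and $E$ a genus zero extension of $k$, that
is, $E=k(C)$ for a smooth projective conic $C$ over $k$. The problem
is to decide whether $\Br(E)$ and $\Br(k(t))$ are isomorphic as
abstract groups.

For a $2$-primary abelian torsion group $A$, let $A[2]$ be the
subgroup killed by $2$, let $DA$ be the largest divisible subgroup,
and put
\[
  A'=\bigcap_{n\ge0}2^nA,\qquad A''=(A')'.
\]
Then $DA\subseteq A''$. These subgroups are respected by
homomorphisms, and their formation commutes with direct sums. Write
$B(F)$ for the $2$-primary part of the Brauer group of a field $F$.
The Ulm invariant $U_2(\omega2,\Br(F))$ is the
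$\mathbb F_2$-dimension of $A''[2]/(2A'')[2]$ for $A=B(F)$. It
vanishes if $B(F)''$ is divisible.

\subsection*{Previous results}
Fein, Schacher and Sonn \cite{FSS1,FSS2} showed that $\Br(E)$ and
$\Br(k(t))$ have the same Ulm invariants, with the possible exception
of $U_2(\omega2,\cdot)$, which is $0$ for $\Br(k(t))$. They left this
one invariant of $\Br(E)$ undetermined. By Ulm's classification of
countable torsion groups, their work gives the following criterion,
which we quote in the form stated in the introduction of \cite{SS}.

\begin{thmA}[Fein--Schacher--Sonn]
For every number field $k$ and every genus zero extension $E/k$, we
have $\Br(E)\cong\Br(k(t))$ if and only if $U_2(\omega2,\Br(E))=0$.
\end{thmA}

Sonn and Swallow were the first to compute the missing invariant for
nonrational fields. To our knowledge their theorem is the best result
to date, and theirs is its only proof.

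\begin{thmB}[Sonn--Swallow \cite{SS}]
Let $k$ be totally real, and let $l/k$ be the quadratic subextension
of the cyclotomic $\Z_2$-extension of $k$. If $E$ is split by $l$,
that is, $C(l)\ne\emptyset$, and Leopoldt's conjecture holds for $l$
and the prime $2$, then $\Br(E)\cong\Br(k(t))$.
\end{thmB}

\subsection*{What is new}
We give a much shorter proof of a stronger statement.

\begin{theorem}\label{main}
Let $k$ be any number field, and suppose that $C(k_v)\ne\emptyset$ for
every real place $v$ of $k$. Then $B(E)''$ is divisible. Hence, by
Theorem~A, $\Br(E)\cong\Br(k(t))$.
\end{theorem}

Theorem~\ref{main} contains Theorem~B. Indeed, the field $l$ of
Theorem~B is totally real, so it embeds over $k$ in every real
completion $k_v$, and $C(l)\neq\emptyset$ gives
$C(k_v)\ne\emptyset$. Leopoldt's conjecture is not needed.
Theorem~\ref{main} also covers every conic over a totally imaginary
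number field. A brief supplement in Section~\ref{s:Q}, not needed for
Theorem~B, gives the following.

\begin{theorem}\label{overQ}
For every genus zero extension $E$ of $\Q$, we have
$\Br(E)\cong\Br(\Q(t))$.
\end{theorem}

The proof in \cite{SS} passes to the rational function field $El$. It
computes the Galois involution on the components of the
Auslander--Brumer--Faddeev decomposition of $\Br(El)$, decomposes an
integral representation of that involution, and follows transfinite
heights through several fixed subgroups. We stay on the conic, where
none of this is required. The one arithmetic point is that a quadratic
character which lifts to $\Z_2$ is a corestriction, from any layer of
the resulting $\Z_2$-extension, of another such character
(Lemma~\ref{key}).

Like \cite{SS}, we use Theorem~A to pass from the vanishing of the
missing invariant to the isomorphism. The vanishing itself is proved
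below from textbook Galois cohomology and class field theory. No
result of \cite{SS} is used.

\section{Standard facts}

For a number field $F$ with absolute Galois group $G_F$, put
$X(F)=\Hom_{\mathrm{cont}}(G_F,\Q_2/\Z_2)$. We use the exact sequence
of local invariants
\begin{equation}\label{abhn}
  0\to\Br(F)\to\bigoplus_v\Br(F_v)
  \xrightarrow{\ \sum\mathrm{inv}_v\ }\Q/\Z\to0
\end{equation}
and the vanishing of $H^3(G_F,\bar F^*)$; see \cite[\S\S9--11]{Ta}.
Let $Q$ be the quaternion algebra of $C$. For any field
$F\supseteq k$, the conic has an $F$-point if and only if $F$ splits
$Q$, and in that case $C_F\cong\PP^1_F$ \cite[\S1.3]{GS}.

The next two lemmas are known, and we include their proofs. The first
is Faddeev's residue sequence (compare \cite[\S6.4]{GS}). The second
is due to Fein and Schacher \cite{FS}. Put
\[
  M=\bigoplus_P X(k(P)),\qquad
  c=\sum_P\cor_{k(P)/k}\colon M\to X(k),
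\]
where $P$ runs over the closed points of $C$, and let
$\iota\colon B(k)\to B(E)$ be extension of scalars.

\begin{lemma}\label{faddeev}
There is an exact sequence
$B(k)\xrightarrow{\iota}B(E)\xrightarrow{\partial}M
\xrightarrow{c}X(k)$.
\end{lemma}

\begin{proof}
Let $\Div$ be the divisor group of $C_{\bar k}\cong\PP^1_{\bar k}$. We
have exact sequences of $G_k$-modules
\[
  1\to\bar k^*\to\bar k(C)^*\to\Div^0\to0,\qquad
  0\to\Div^0\to\Div\xrightarrow{\deg}\Z\to0.
\]
By Tsen's theorem, $H^2(G_k,\bar k(C)^*)=\Br(E)$. Since
$H^3(G_k,\bar k^*)=0$ and $H^1(G_k,\Z)=0$, the two cohomology
sequences splice at $H^2(G_k,\Div^0)$ to an exact sequence
\[
  \Br(k)\to\Br(E)\to H^2(G_k,\Div)\to H^2(G_k,\Z).
\]
Now $\Div=\bigoplus_P\Z[G_k/G_{k(P)}]$, so Shapiro's lemma identifies
the last arrow with the sum of the corestrictions
$H^2(G_{k(P)},\Z)\to H^2(G_k,\Z)$. Use
$H^2(G_F,\Z)=H^1(G_F,\Q/\Z)$ and take $2$-primary parts.
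\end{proof}

\begin{lemma}\label{chars}
Let $F$ be a number field. The characters in $X(F)'$ are unramified at
all finite places $v\nmid2$, and $X(F)''=DX(F)$. In particular,
$M''=DM$.
\end{lemma}

\begin{proof}
Put $Y=X(F)'$. Let $v\nmid 2$ be a finite place, with residue field of
order $q$. By local class field theory, the restriction of any element
of $X(F)$ to an inertia group at $v$ is killed by $q-1$. Since
$Y\subseteq(q-1)X(F)$, the elements of $Y$ are unramified at $v$.

Only finitely many quadratic extensions of $F$ are unramified at all
such $v$, so $Y[2]$ is finite. For $y\in Y'$, the sets
$\{z\in2^nY:2z=y\}$ are therefore finite. They are nonempty and
decrease with $n$, so they have a common element, which lies in $Y'$.
Thus $Y'=X(F)''$ is divisible.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

\begin{lemma}\label{key}
Suppose that $C(k_v)\ne\emptyset$ for every real place $v$. For each
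$\chi\in DX(k)[2]$ there are a closed point $P$ of $C$ and a character
$\eta\in DX(k(P))[2]$ with $\cor_{k(P)/k}\eta=\chi$.
\end{lemma}

\begin{proof}
We may assume that $\chi\ne0$. Halving $\chi$ repeatedly in $DX(k)$
and passing to the limit gives a continuous surjective homomorphism
$\psi\colon G_k\to\Z_2$ with $\chi=\psi/2\bmod\Z_2$.

Let $S$ be the finite set of places at which $Q$ does not split. By
hypothesis it contains no archimedean place. We can arrange that
$\psi$ is nonzero on a decomposition group $G_v$ for every $v\in S$.
To see this, let $\gamma\colon G_k\to\Z_2$ define the cyclotomic
$\Z_2$-extension. No finite place splits completely in that extension,
so $\gamma|_{G_v}\ne0$ for $v\in S$. Hence $\psi+2a\gamma$ vanishes on
$G_v$ for at most one integer $a$. Choose $a$ outside these finitely
many values and replace $\psi$ by $\psi+2a\gamma$. This does not
change $\chi$.

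For $n\ge0$ put $\chi_n=\psi/2^n\bmod\Z_2$, and let $k_n/k$ be the
cyclic extension of degree $2^n$ cut out by $\chi_n$. We have
$\chi_1=\chi$ and $2\chi_{n+1}=\chi_n$, so every $\chi_n$ lies in
$DX(k)$. For large $n$, the character $\chi_n$ is nonzero on $G_v$ for
all $v\in S$. Then $k_n/k$ has even local degree at all these places,
so $k_n$ splits $Q$ by \eqref{abhn}.

Take the least $n$ with $C(k_n)\ne\emptyset$. The only fields between
$k$ and $k_n$ are $k_0,\dots,k_n$, so $C$ has a closed point $P$ with
$k(P)=k_n$. The character $\eta=\res_{k_n/k}\chi_{n+1}$ lies in
$DX(k_n)$ and satisfies
\[
  2\eta=\res_{k_n/k}\chi_n=0,\qquad
  \cor_{k_n/k}\eta=2^n\chi_{n+1}=\chi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the group $K=DM\cap\ker c$ is divisible.}
Given $x\in K$, choose $y\in DM$ with $2y=x$. Then $c(y)\in DX(k)[2]$,
so Lemma~\ref{key} gives $\eta\in DM[2]$ with $c(\eta)=c(y)$. Now
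$y-\eta\in K$ and $2(y-\eta)=x$.

\smallskip
\emph{Step 2: lifting to $B(E)$.}
For each real place $v$, the set $C(k_v)\cong\PP^1(\mathbb R)$ is
uncountable, so it contains a point that is not algebraic over $k$.
Evaluation at that point is a $k$-embedding $E\to k_v$. These
embeddings give a homomorphism
\[
  \rho\colon B(E)\to R:=\bigoplus_{v\text{ real}}\Br(k_v),
\]
and $\rho\iota\colon B(k)\to R$ is the usual localization map. By
\eqref{abhn}, $\rho\iota$ is surjective, and its kernel $B_0$ is the
group of elements of $\bigoplus_{v\text{ finite}}\Q_2/\Z_2$ with sum
zero. Omitting one coordinate identifies $B_0$ with a direct sum of
copies of $\Q_2/\Z_2$, so $B_0$ is divisible. Put
\[
  N=\{\alpha\in B(E):\ \partial\alpha\in DM,\ \rho\alpha=0\}.
\]
By Lemma~\ref{faddeev}, $\partial N\subseteq K$, and every element of
$K$ has the form $\partial\alpha$. Since $\rho\iota$ is surjective, we
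can make $\rho\alpha=0$ by subtracting an element of $\iota B(k)$.
Thus $\partial N=K$. Lemma~\ref{faddeev} also gives
$N\cap\ker\partial=\iota B_0$. So the sequence
\[
  0\to\iota B_0\to N\xrightarrow{\ \partial\ }K\to0
\]
is exact. Both outer groups are divisible, so $N$ is divisible, and
therefore $N\subseteq B(E)''$.

Conversely, $\partial$ maps $B(E)''$ into $M''$, which equals $DM$ by
Lemma~\ref{chars}, and $\rho$ kills $B(E)''$ because $2R=0$. Hence
$B(E)''=N$, and this group is divisible.
\end{proof}

This completes the proof of Theorem~\ref{main}, and with it that of
Theorem~B.

\begin{remark}
Under the hypotheses of Theorem~B, the field $l$, and hence $k$, has
only one $\Z_2$-extension. In Lemma~\ref{key} we then have $k_1=l$,
which splits $Q$ by assumption, so no local argument is needed there.
The replacement of $\psi$ by $\psi+2a\gamma$ is what removes
Leopoldt's conjecture.
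\end{remark}

\section{Supplement: all conics over $\Q$}\label{s:Q}

\begin{proof}[Proof of Theorem \ref{overQ}]
By Theorem~\ref{main} we may assume that $C(\mathbb R)=\emptyset$.

We first show that the conclusion of Lemma~\ref{key} still holds. By
the Kronecker--Weber theorem, the only nonzero element of $DX(\Q)[2]$
is the character $\chi$ of $\Q(\sqrt2)$. The field $L=\Q(i)$ has a
Galois extension with group $\Z_2^2$ \cite[Thm.~13.4]{Wa}, so
$DX(L)[2]$ has at least four elements. By Lemma~\ref{chars} they are
unramified outside $1+i$. Since $\Z[i]$ is a principal ideal domain,
their Kummer classes lie in the subgroup of $L^*/L^{*2}$ generated by
$i$ and $1+i$. That subgroup has order four, so the character $\theta$
of $L(\sqrt{1+i})$ belongs to $DX(L)[2]$. Corestriction of quadratic
characters corresponds to the norm of Kummer classes, and
$N_{L/\Q}(1+i)=2$. Hence $\cor_{L/\Q}\theta=\chi$.

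As $L$ has no real place, Lemma~\ref{key} applies to $C_L$. It gives a
closed point of $C_L$, with residue field $F$ say, and
$\xi\in DX(F)[2]$ with $\cor_{F/L}\xi=\theta$. Let $P$ be the image of
this point in $C$. Then $\eta=\cor_{F/\Q(P)}\xi$ lies in
$DX(\Q(P))[2]$, and $\cor_{\Q(P)/\Q}\eta=\cor_{F/\Q}\xi=\chi$, as
required.

Step~1 of Section~\ref{s:proof} now shows that $K=DM\cap\ker c$ is
divisible. Let $B_0$ again be the divisible group
$\ker(B(\Q)\to\Br(\mathbb R))$. Since $Q$ does not split over
$\mathbb R$, the group $B(\Q)$ is generated by $B_0$ and $[Q]$. Since
$C(E)\ne\emptyset$, we have $\iota[Q]=0$. So $\iota B(\Q)=\iota B_0$
is divisible. By Lemma~\ref{faddeev}, $\partial^{-1}(DM)$ is an
extension of $K$ by $\iota B(\Q)$, and is therefore divisible. It
contains $B(E)''$ by Lemma~\ref{chars}, so it equals $B(E)''$.
Theorem~A finishes the proof.
\end{proof}

We make no claim about conics over number fields $k\ne\Q$ that have no
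point at some real place. That case lies outside Theorem~B.

\end{document}
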